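\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}_1}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\LARGE Exactly solvable Penrose limits of the\\[2mm]
non-Abelian T-dual Klebanov-Tseytlin background}

\vskip 1cm
{\bf ABSTRACT}
\end{center}

We show that, along any null geodesic which is neutral under the dualised group, the
Penrose limit turns non-Abelian T-duality into Abelian T-duality together with a constant
shift of the $B$-field. For the non-Abelian T-dual of the Klebanov-Tseytlin background
this gives a three-parameter family of smooth pp-waves in closed form. The family includes
the limit studied by Roychowdhury and Tripathy, in which one function was left implicit.
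Each member preserves exactly 16 supercharges. We also find circular null geodesics at
constant radius, whose limits form a two-parameter subfamily independent of light-cone
time. On these backgrounds we obtain the exact bosonic and fermionic spectrum of the free
Green-Schwarz string and show that it has no unstable mode.

\section{Introduction}

The neighbourhood of a null geodesic in any supergravity solution can be magnified to a
plane wave \cite{Penrose,Gueven}. The construction is most useful when the wave does not
depend on light-cone time. The string can then be quantised exactly even with RR flux
\cite{Metsaev}, and its spectrum describes a sector of large charge in the holographic
dual \cite{BMN}. In non-conformal backgrounds such waves are rare. Examples arise from
geodesics at fixed radius in confining geometries \cite{Gimon} and in the enhan\c{c}on
geometry \cite{ItoSekino}.

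Non-Abelian T-duality \cite{dlOQ,SfetsosThompson} supplies many further backgrounds to
which the limit can be applied. It has been studied for the duals of $AdS_5\times S^5$
\cite{INNSZ}, of the Pilch-Warner solution \cite{Dimov}, of the Klebanov-Witten background
\cite{RTKW} and of an $AdS_3$ background \cite{RTAdS3}. G\"uven showed that Abelian
T-duality commutes with the limit \cite{Gueven}, whereas the examples in
\cite{Kunze,Zacarias} indicate that non-Abelian T-duality does not. There are nevertheless
hints of a relation between the two dualities. An Abelian dual can be recovered at large
values of the dual coordinate \cite{LozanoNunez}, and one pp-wave metric was obtained from
both kinds of dual in \cite{RTKW}.

Our main concern is the Klebanov-Tseytlin background \cite{KT} and its non-Abelian T-dual,
a solution of massive type-IIA supergravity \cite{INST}. A time dependent limit of the
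former was derived in \cite{PZS}. The work closest to ours is that of Roychowdhury and
Tripathy \cite{RT} on the latter. They found a time dependent pp-wave from geodesics at the
origin of the dual coordinates, and exhibited 16 Killing spinors for it. Their metric and
three-form flux contain a function $c_5$ which is left to be determined from Einstein's
equations. They obtained no smooth limit at constant radius, and no pp-wave in the
type-IIB background.

In this paper we go beyond these results in three ways. First, we prove a general relation
between the two operations. For any freely acting group and any neutral null geodesic, the
limit of the non-Abelian dual is an Abelian dual of the limit, RR fields included. Second,
we use this relation to write the limits of the dual Klebanov-Tseytlin background in closed
form, at arbitrary values of the dual coordinates, and we count their supersymmetries
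exactly. Third, we show that limits at constant radius do exist, and we solve the
superstring on them.

The paper is organised as follows. In \S2 we recall the background and the duality rules.
In \S3 we derive the general relation and construct the waves. We count supercharges in
\S4, quantise the string in \S5 and comment on the dual gauge theory in \S6. The appendices
contain the type-IIB wave and a direct check of the field equations.

\section{The Klebanov-Tseytlin Background and its Dual}

The warp factor of the Klebanov-Tseytlin solution is $2L^4r^{-4}\ln(r/\tilde r)$. We define
\begin{equation}
y=\ln(r/\tilde r)\ ,\qquad w=\sqrt{2y}\ ,\qquad q=\frac1{w^2}=\frac1{2y}\ .
\end{equation}
The geometry is regular for $y>0$. We rescale $x^\mu\to(L^2/\tilde r)\,x^\mu$ and suppress
overall powers of $L$ and $g_s$ until \S6. Let $\ell^i$ be left-invariant forms on the
$SU(2)$ with Euler angles $(\theta_2,\phi_2,\psi)$, with
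$d\ell^i=-\frac12\epsilon_{ijk}\ell^j\wedge\ell^k$. Set
\[
A=\cos\theta_1d\phi_1\ ,\quad \vol=\sin\theta_1d\theta_1\wedge d\phi_1\ ,\quad
\Sigma^{1,2}=\ell^{1,2}\ ,\quad\Sigma^3=\ell^3+A\ .
\]
The dilaton is constant, and the other fields are
\begin{align}
ds^2&=ds_0^2+g_{ij}\Sigma^i\Sigma^j\ ,\qquad
g=w\,\mathrm{diag}\big(\tfrac16,\tfrac16,\tfrac19\big)\ ,\nonumber\\
ds_0^2&=\frac{\ee^{2y}}{w}\,\eta_{\mu\nu}dx^\mu dx^\nu+w\,dy^2
+\frac w6\big(d\theta_1^2+\sin^2\theta_1d\phi_1^2\big)\ ,\nonumber\\
B&=\beta\,(\vol-\Sigma^1\wedge\Sigma^2)\ ,\qquad
F_3=\tfrac19\,\Sigma^3\wedge(\vol-\Sigma^1\wedge\Sigma^2)\ ,\nonumber\\
F_5&=-\kappa\,(1+*)\,\Sigma^3\wedge\vol\wedge\Sigma^1\wedge\Sigma^2\ .\label{KT}
\end{align}
Here $\beta=\frac13(y-y_0)$ with $y_0$ constant, and $\kappa=\frac2{27}(y-\frac14)$. The
normalisation of $\kappa$ is the one required by $dF_5=H_3\wedge F_3$.

We need the duality rules in general form. Consider a type-II background invariant under a
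free action, with spacelike orbits, of a unimodular group $G$ of dimension $d$. With
$d\ell^k=-\frac12f^k_{ij}\ell^i\wedge\ell^j$ and $\Sigma^i=\ell^i+A^i$, we have locally
\begin{equation}\label{seed}
ds^2=ds_0^2+g_{ij}\Sigma^i\Sigma^j\ ,\qquad
B=B_0+B_i\wedge\Sigma^i+\tfrac12B_{ij}\Sigma^i\wedge\Sigma^j\ .
\end{equation}
All coefficients live on the space of orbits, which we call the base. The dual coordinates
$v_k$ enter as Lagrange multipliers, through the two-form
\begin{align}
\mathcal B&=B+dv_k\wedge\ell^k-\tfrac12v_kf^k_{ij}\ell^i\wedge\ell^j\nonumber\\
&=\tilde B_0+Dv_i\wedge\Sigma^i+\tfrac12\big(B_{ij}-v_kf^k_{ij}\big)\Sigma^i\wedge\Sigma^j\ ,
\label{calB}
\end{align}
where
\[
Dv_j=dv_j+B_j+v_kf^k_{ij}A^i\ ,\qquad
\tilde B_0=B_0+A^k\wedge dv_k-\tfrac12v_kf^k_{ij}A^i\wedge A^j\ .
\]
One replaces $B$ by $\mathcal B$ in the sigma model and eliminates the $\ell^i$ as
independent fields. Let $Q_{ij}=g_{ij}+B_{ij}-v_kf^k_{ij}$, and let $\hat g$ and $\Theta$
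be the symmetric and antisymmetric parts of $Q^{-1}$. The result is \cite{dlOQ,INST}
\begin{align}
d\hat s^2&=ds_0^2+\hat g^{ij}Dv_iDv_j\ ,&\ee^{-2\hat\Phi}&=\ee^{-2\Phi}\det Q\ ,\nonumber\\
\hat B&=\tilde B_0+\hat B_f\ ,&\hat B_f&=\tfrac12\Theta^{ij}Dv_i\wedge Dv_j\ .\label{rules}
\end{align}
The sum $F$ of the RR field strengths transforms by the Fourier-Mukai formula \cite{GS}
\begin{equation}\label{FM}
\hat F=\int_\ell F\wedge\ee^{\hat B-\mathcal B}\ ,
\end{equation}
where $\int_\ell$ takes the coefficient of $\ell^1\wedge\dots\wedge\ell^d$, up to an
irrelevant overall sign. For $f^k_{ij}=0$ these are the usual Abelian rules.

For the background \eqref{KT} we have $Q_{ij}=g_{ij}-\epsilon_{ijk}V_k$, with
\[
V=(v_1,\ v_2,\ v_3+\beta)\ ,\qquad Dv=(dv_1+v_2A,\ dv_2-v_1A,\ dv_3)\ .
\]
It is convenient to introduce
\begin{equation}\label{bf}
b=\frac1w\big(\sqrt{54}\,V_1,\ \sqrt{54}\,V_2,\ 6V_3\big)\ ,\qquad
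f_i=\frac{Dv_i}{\sqrt{g_{ii}}}\quad(\text{no sum})\ .
\end{equation}
Inverting $Q$ gives
\begin{align}
d\hat s^2&=ds_0^2+\frac{f_if_i+(b_if_i)^2}{1+b^2}\ ,&
\ee^{-2\hat\Phi}&=\frac{w^3}{324}\,(1+b^2)\ ,\nonumber\\
\hat B&=\beta\,\vol+A\wedge dv_3+\hat B_f\ ,&
\hat B_f&=\frac{\epsilon_{ijk}\,b_i\,f_j\wedge f_k}{2(1+b^2)}\ ,\label{dualNS}
\end{align}
and \eqref{FM} gives
\begin{align}
\hat F_0&=\tfrac19\ ,\qquad
\hat F_2=\big(\kappa-\tfrac19V_3\big)\vol+\tfrac19\hat B_f\ ,\nonumber\\
\hat F_4&=\vol\wedge\Big[\big(\kappa-\tfrac19V_3\big)\hat B_f+\tfrac19Dv_1\wedge Dv_2\Big]\ .
\label{dualRR}
\end{align}
This is the solution of \cite{INST} in Cartesian dual coordinates. Put
$v_1+iv_2=\rho\,\ee^{-i\psi}$. The coordinates called $v_2$ and $v_3$ in \cite{RT} are then
$\sqrt2\rho$ and $\sqrt2v_3$, and the fields agree up to an exact term in $\hat B$ and a
constant normalisation of the dilaton and RR forms. The one exception is the five-form
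function $K(r)$. Its value in \cite{RT} must be multiplied by $-5!$ to satisfy
$d\hat F_2=\hat F_0\hat H_3$, an identity which \eqref{dualRR} obeys.

\section{The Penrose Limits}

\subsection{The limit of a non-Abelian dual}

We begin with the general background \eqref{seed}. Let $\gamma$ be an embedded segment of a
null geodesic of the base, with affine parameter $u$. It lifts to a curve of \eqref{seed}
along which $\Sigma^i=0$, and to a curve of \eqref{rules} along which $Dv_i=0$. In both
cases the particle Lagrangian differs from that of the base by a quadratic form in
quantities that vanish on the curve. Both lifts are therefore null geodesics. We call them
neutral, because the first carries no $G$-charge and the second has no momentum along the
$v_i$. The initial value $\bar v_i$ of the second lift is arbitrary.

We next choose a gauge in which
\begin{equation}\label{gauge}
i_{\dot\gamma}A^i=0\ ,\qquad i_{\dot\gamma}B_i=0\ ,\qquad i_{\dot\gamma}B_0=0
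\qquad\text{on }\gamma\ .
\end{equation}
The first condition is reached by taking a local section of the $G$-bundle that contains
the lift. The second is reached by $B\to B+d(\Lambda_i\ell^i)$ with
$\dot\Lambda_i=-i_{\dot\gamma}B_i$ on $\gamma$. In the dual these two steps are coordinate
changes, a coadjoint rotation and a shift of the $v_i$. The third is reached by adding an
exact form on the base. In this gauge the first lift stays at the identity of $G$, and the
second stays at $v_i=\bar v_i$.

On the base we use null Fermi coordinates $(u,v,x^a)$. Under $v\to\Omega^2v$,
$x^a\to\Omega x^a$ one has \cite{BFW}
\begin{equation}\label{fermi}
\Omega^{-2}ds_0^2\ \longrightarrow\
d\bar s_0^2=2\,du\,dv+dx^adx^a-\mathcal M_{ab}(u)\,x^ax^b\,du^2
\end{equation}
as $\Omega\to0$. The matrix $\mathcal M_{ab}=R_{uaub}$ is the one in the transverse Jacobi
equation $\ddot x^a=-\mathcal M_{ab}x^b$. On the two fibres we write the group element as
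$\exp(\Omega\zeta^iT_i)$ and set $v_i=\bar v_i+\Omega\xi_i$. The directions $x^a$,
$\zeta^i$ and $\xi_i$ are orthogonal to the lifted geodesics, so this is the Penrose scaling
in both backgrounds. Following \cite{Gueven}, we multiply the metric and $B$-field by
$\Omega^{-2}$ and each $F_p$ by $\Omega^{1-p}$, and keep the dilaton fixed.

Only $du$ is of order one among the coordinate differentials. Hence \eqref{gauge} implies,
to leading order,
\[
A^i=\Omega\bar A^i\ ,\quad B_i=\Omega\bar B_i\ ,\quad B_0=\Omega^2\bar B_0\ ,\quad
\ell^i=\Omega\,d\zeta^i\ ,\quad F_p=\Omega^{p-1}\bar F_p\ .
\]
The scalars $g_{ij}$, $B_{ij}$ and $\Phi$ tend to their values on $\gamma$. The limit of
the original background is thus again of the form \eqref{seed}, with barred coefficients
and $\bar\Sigma^i=d\zeta^i+\bar A^i$. It has $d$ commuting isometries $\partial/\partial\zeta^i$.
Call its two-form $\bar B$.

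Now apply the same scaling to \eqref{calB}. The term $\xi_kf^k_{ij}\ell^i\wedge\ell^j$ is
of order $\Omega^3$, and so
\begin{equation}\label{key}
\Omega^{-2}\mathcal B\ \longrightarrow\ \bar B_{\bar v}+d\xi_k\wedge d\zeta^k\ ,\qquad
\bar B_{\bar v}=\bar B-\tfrac12\bar v_kf^k_{ij}\,d\zeta^i\wedge d\zeta^j\ .
\end{equation}
This is \eqref{calB} for an Abelian group, with $B$-field $\bar B_{\bar v}$. Comparing
coefficients, we see that $Q$, $\Omega^{-1}Dv_i$ and $\Omega^{-2}\tilde B_0$ converge to
their Abelian counterparts. The matrix $Q$ remains invertible, since its symmetric part is
positive definite. All the fields in \eqref{rules} therefore converge to those of the
Abelian dual.

Finally, consider a term in \eqref{FM} containing $F_p$ and $j$ factors of
$\hat B-\mathcal B$. It has degree $\hat p=p+2j-d$. Extracting the coefficient of
$\ell^1\wedge\dots\wedge\ell^d$ removes $d$ powers of $\Omega$, so the term is of order
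$\Omega^{p-1+2j-d}=\Omega^{\hat p-1}$. This is exactly the order kept in the limit, and by
\eqref{key} its coefficient is the corresponding term of the Abelian transform of $\bar F$.
We have proved the following statement.

\begin{quote}\itshape
The Penrose limit of the non-Abelian T-dual along the neutral geodesic at $\bar v$ is the
Abelian T-dual, along all the $\zeta^i$, of the Penrose limit of the original background
with $\bar B$ replaced by $\bar B_{\bar v}$. This holds for the metric, the $B$-field, the
dilaton and all RR field strengths.
\end{quote}

For Abelian $G$ this reduces to the commutation found in \cite{Gueven}. Non-Abelian
T-duality is known to act pointwise as a $v$-dependent $O(d,d)$ transformation
\cite{CatalOzer}. The limit freezes that transformation at $\bar v$ and contracts the group
at the same time.

\subsection{The waves in closed form}

We return to the base metric in \eqref{KT} and take a null geodesic with non-zero angular
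momentum. Its four-momentum is timelike. After a Poincar\'e transformation and a rotation
it lies at $x^{1,2,3}=0$, $\theta_1=\pi/2$. We normalise $u$ so that
\begin{equation}\label{geo}
\dot\phi_1=\frac{\sqrt6}{w}\ ,\quad\dot t=Ew\,\ee^{-2y}\ ,\quad
\dot y^2=E^2\ee^{-2y}-q\ ,\quad\ddot y=q^2-q-\dot y^2\ ,
\end{equation}
with $E>0$. The allowed region is $\ee^{2y}/2y\le E^2$. The function on the left diverges
at $y=0$ and at infinity, and its only critical point is the minimum $\ee$ at $y=\frac12$.
For $E^2>\ee$, therefore, $y$ oscillates periodically between two turning points
$0<y_-<\frac12<y_+$. For $E^2=\ee$ it is constant. In neither case does the geodesic reach
the singularity.

The transverse directions of the base are $x^{1,2,3}$, the direction $z$ along $\theta_1$,
and one direction $n$ in the $(t,y,\phi_1)$ space. The reflections of $x^{1,2,3}$ and of
$\theta_1-\pi/2$ show that $\mathcal M$ is diagonal in this frame. Its entries follow from
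the fact that Killing vectors restrict to Jacobi fields. The translations, the vector
$\partial_t+\sqrt6E\,\partial_{\phi_1}$, and a rotation that tilts the equator are all
orthogonal to $\dot\gamma$. Up to constants, their components along $x$, $n$ and $z$ are
respectively
\begin{equation}\label{jacobi}
j_x=\ee^yw^{-1/2}\ ,\qquad j_n=\ee^yw^{1/2}\,\dot y\ ,\qquad j_z=w^{1/2}\sin\phi_1\ .
\end{equation}
The diagonal entries are $m^2=-\ddot j/j$. Using \eqref{geo}, $\dot w=qw\dot y$ and
$\dot q=-2q^2\dot y$, we obtain
\begin{align}
m_x^2&=\tfrac12q(1-q)(2-q)+\tfrac14q(2-5q)\,\dot y^2\ ,\nonumber\\
m_n^2&=\tfrac12q(2-3q+5q^2)+\tfrac14q(2+3q)\,\dot y^2\ ,\nonumber\\
m_z^2&=6q+\tfrac12q^2(1-q)+\tfrac14q(2+3q)\,\dot y^2\ .\label{masses}
\end{align}
The curvature $R_{uaub}$ is continuous in the point and the tangent vector. These formulae
therefore also hold for $E^2=\ee$, where $j_n$ vanishes identically.

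By the $U(1)$ symmetry we may take $\bar v=(\rho,0,\bar v_3)$, so that $b_2=0$. The
connection vanishes on the equator, and its limit is
\begin{equation}\label{Abar}
\bar A=-6w^{-3/2}z\,du\ ,\qquad\overline{\mathrm{vol}}_1=-d\bar A=6w^{-3/2}dz\wedge du\ .
\end{equation}
The one-forms in \eqref{bf} become
\[
f_1=\sqrt{\frac6w}\,d\xi_1\ ,\qquad f_2=\sqrt{\frac6w}\,d\xi_2+\frac{2b_1}{w}\,z\,du\ ,
\qquad f_3=\frac3{\sqrt w}\,d\xi_3\ .
\]
We define functions $\alpha,\chi\in(-\frac\pi2,\frac\pi2)$, $\delta$ and $\mu>0$ of $y$ by
\begin{equation}\label{angles}
\tan\alpha=\frac{6(\bar v_3+\beta)}{w}\ ,\quad
\tan\chi=\frac{\sqrt{54}\,\rho}{w}\cos\alpha\ ,\quad
2\mu\,\ee^{i\delta}=\Big(\frac{2-q}{w}+iq\Big)\ee^{i\alpha}\ ,
\end{equation}
and abbreviate $s=\sin\chi$, $c=\cos\chi$. Then $1+b^2=(c\cos\alpha)^{-2}$ and
\begin{equation}\label{mu}
\mu^2=\tfrac14\,q\,(4-3q+q^2)\ .
\end{equation}
An orthonormal frame for the fibre metric in \eqref{dualNS} is
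\begin{equation}\label{frame}
e^6=\cos\alpha\,f_1\ ,\qquad e^7=c\cos\alpha\,f_2\ ,\qquad e^8=c\,f_3+s\sin\alpha\,f_1\ .
\end{equation}
In this frame $\hat B_f=\eta\wedge e^7$, where $\eta=(\tan\alpha\,e^6-s\,e^8)/c$. The $du$
component of $e^7$ is $2sz/w$.

We compute $\hat H_3$ from the three terms of $\hat B$ in \eqref{dualNS}. The form
$d\beta\wedge\vol$ is $2w^{-3/2}$ times the volume form of the $(y,\theta_1,\phi_1)$ space.
The spatial part of $\dot\gamma$ is orthogonal to $n$ and $z$ and has length
$\sqrt w\,E\ee^{-y}$. With a suitable orientation of $n$, the first term thus gives
$(2/w)E\ee^{-y}du\wedge dn\wedge dz$. The second gives $(2/w)\,du\wedge dz\wedge f_3$. The
third gives $(2s/w)\,du\wedge dz\wedge\eta$, together with the $u$-derivative of $\Theta$.
These combine through $f_3+s\eta=c\,e^8$.

For the RR fields, only the terms of \eqref{dualRR} containing $\vol$ are of the order that
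survives. We substitute \eqref{Abar}, along with
\[
\ee^{\hat\Phi}=18w^{-3/2}c\cos\alpha\ ,\qquad
\frac{108}{w^3}\Big(\kappa-\frac{V_3}9\Big)=\frac{2(2-q)}w-2q\tan\alpha\ ,
\]
and $Dv_1\wedge Dv_2=\frac w6f_1\wedge f_2$. The complete limit is
\begin{align}
d\hat s^2&=2\,du\,dv+d\vec x^{\,2}+dn^2+dz^2+(e^6)^2+(e^7)^2+(e^8)^2\nonumber\\
&\qquad-\big(m_x^2\,\vec x^{\,2}+m_n^2\,n^2+m_z^2\,z^2\big)du^2\ ,\nonumber\\
\hat H_3&=\frac2w\,du\wedge dz\wedge\big(c\,e^8-E\ee^{-y}dn\big)
+du\wedge\big(\dot\Theta^{12}d\xi_1\wedge d\xi_2+\dot\Theta^{23}d\xi_2\wedge d\xi_3\big)\ ,
\nonumber\\
\ee^{\hat\Phi}\hat F_2&=4\mu\,c\cos\delta\ dz\wedge du\ ,\qquad\hat F_0=0\ ,\nonumber\\
\ee^{\hat\Phi}\hat F_4&=4\mu\ dz\wedge du\wedge\big(\sin\delta\,e^6-s\cos\delta\,e^8\big)
\wedge e^7\ ,\label{wave}
\end{align}
with the dilaton given above, $\Theta^{12}=(6/w)\,c^2\sin\alpha\cos\alpha$ and
$\Theta^{23}=(\sqrt{54}/w)\,sc\cos\alpha$.

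The family \eqref{wave} is labelled by $(E,\rho,\bar v_3)$. Every coefficient is an
elementary function of $y$ and $\dot y$, so each wave is smooth for all real $u$ and is
periodic or constant in $u$. The geodesics of \cite{RT} correspond to $\rho=\bar v_3=0$.
The metric coefficient expressed there through $c_5$ belongs to our direction $n$. We see
that it is fixed by the geometry, and is proportional to $j_n^2=\ee^{2y}w\dot y^2$ in Rosen
coordinates. The field equations then hold identically, as we verify in appendix B.

\subsection{Time independent waves}

For $E^2=\ee$ the geodesic is a circle at
\begin{equation}
r=r_*=\sqrt\ee\ \tilde r\ .
\end{equation}
By \eqref{geo}, the conditions $\dot y=\ddot y=0$ force $q=1$. A circular null curve at any
other radius is not a geodesic, which is why an expansion about a generic fixed radius
diverges \cite{RT}. At $r_*$ we have $w=q=E\ee^{-y}=1$ and $\mu=1/\sqrt2$, and the angles
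\eqref{angles} are constant. A constant linear change of the $\xi_i$ gives $e^6=dX^6$,
$e^7=dX^7+2sz\,du$ and $e^8=dX^8$. The dilaton is constant and \eqref{wave} reduces to
\begin{align}
d\hat s^2&=2\,du\,dv-(2n^2+6z^2)\,du^2+d\vec x^{\,2}+dn^2+dz^2\nonumber\\
&\qquad+(dX^6)^2+(dX^7+2sz\,du)^2+(dX^8)^2\ ,\nonumber\\
\hat H_3&=2\,du\wedge dz\wedge(c\,dX^8-dn)\ ,\qquad
\ee^{\hat\Phi}\hat F_2=2\sqrt2\,c\cos\delta\ dz\wedge du\ ,\nonumber\\
\ee^{\hat\Phi}\hat F_4&=2\sqrt2\ dz\wedge du\wedge
\big(\sin\delta\,dX^6-s\cos\delta\,dX^8\big)\wedge dX^7\ ,\label{ring}
\end{align}
with $\delta=\alpha+\pi/4$. Nothing here depends on $u$. For $\rho=0$ we have $s=0$, and the
metric is in Brinkmann form with constant non-negative squared masses.

There are no other null geodesics with angular momentum on which $y$, $\rho$ and $v_3$ are
all constant. If $\rho=0$, such a geodesic has $Dv_i=0$. If $\rho>0$, its equation of
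motion for $\rho$ reads
\[
\big(\dot\psi+\cos\theta_1\dot\phi_1\big)^2\ \partial_\rho
\Big(\frac{6w\rho^2}{w^2+36V_3^2+54\rho^2}\Big)=0\ .
\]
The derivative is strictly positive, so again $Dv_i=0$. The geodesic is thus neutral, and
\eqref{geo} places it at $r_*$.

\section{Supersymmetry of the pp-waves}

Plane waves can have supernumerary Killing spinors in addition to the standard sixteen
\cite{CLP}. We now decide this question for the whole family \eqref{wave}. Complete
\eqref{frame} with
\[
e^{1,2,3}=dx^{1,2,3},\quad e^4=dn,\quad e^5=dz,\quad e^-=du,\quad
e^+=dv-\tfrac12\big(m_x^2\vec x^{\,2}+m_n^2n^2+m_z^2z^2\big)du\ ,
\]
so that $(\Gamma^\pm)^2=0$ and $\{\Gamma^+,\Gamma^-\}=2$. In the conventions of
\cite{ILOS,RT}, the gravitino variation is $\mathcal D_M\epsilon$ with
\begin{equation}
\mathcal D_M=\nabla_M-\tfrac18\hat H_{MNP}\Gamma^{NP}\sigma_3
+\tfrac18\ee^{\hat\Phi}\Big(\tfrac12\hat F_{NP}\Gamma^{NP}\,i\sigma_2
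+\tfrac1{24}\hat F_{NPQR}\Gamma^{NPQR}\,\sigma_1\Big)\Gamma_M\ .
\end{equation}
The Pauli matrices act on the pair of Majorana-Weyl spinors. For \eqref{wave} the RR term
equals $-\frac12\Gamma^-\Pi\,\Gamma_M$, where
\begin{equation}\label{Pi}
\Pi=\mu\begin{pmatrix}0&R\\-R^{-1}&0\end{pmatrix},\quad R=\Gamma^5U\ ,\quad
U=c\cos\delta+\big(\sin\delta\,\Gamma^6-s\cos\delta\,\Gamma^8\big)\Gamma^7\ .
\end{equation}
The inverse of $U$ is obtained by reversing the sign of its second term. Note that
$\Pi^2=-\mu^2$ and that $\Pi$ anticommutes with $\Gamma^\pm$. The components of
$\mathcal D_M$ take the form
\begin{align}
\mathcal D_v&=\partial_v\ ,\qquad
\mathcal D_1=\partial_1-\tfrac12\Gamma^-\Pi\,\Gamma^1\ ,\qquad
\mathcal D_I=\partial_I+\Gamma^-(\cdots)\ ,\nonumber\\
\mathcal D_u&=\partial_u+K-\tfrac12\Gamma^-\Pi\,\Gamma^+
-\tfrac12m_x^2\,x^1\,\Gamma^-\Gamma^1+\Gamma^-(\cdots)\ .\label{Ds}
\end{align}
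Here $I$ is any transverse direction. The dots stand for terms built from transverse gamma
matrices and independent of $x^1$. The matrix $K(u)=\mathrm{diag}(K_+,K_-)$ collects the
transverse components of the spin connection and of $\hat H_3$.

Consider first spinors with $\Gamma^-\epsilon=0$. Each term of the dilatino variation
contains a factor $\Gamma^-$, so that variation vanishes. By \eqref{Ds}, the gravitino
conditions say that $\epsilon$ depends only on $u$ and obeys
$\dot\epsilon+(K+\Pi)\epsilon=0$. This linear equation has 16 independent solutions.

Now let $\epsilon$ be any Killing spinor. Multiplying \eqref{Ds} by $\Gamma^-$ shows that
$\Gamma^-\epsilon$ depends only on $u$ and is annihilated by $\partial_u+K$. If it vanishes
at one value of $u$, it vanishes everywhere. From \eqref{Ds} we also get the integrability
condition
\begin{equation}\label{integ}
0=[\mathcal D_u,\mathcal D_1]\,\epsilon
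=\tfrac12\,\Gamma^-\big(m_x^2+\Pi^2-\dot\Pi-[K,\Pi]\big)\Gamma^1\epsilon\ .
\end{equation}
We evaluate it at the outer turning point $y_+$, or at any $u$ in the case \eqref{ring}.
There $\dot y=0$ and $0<q\le1$. Since $\Pi$ depends on $u$ only through $y$, we have
$\dot\Pi=0$. The only non-zero derivative of the transverse frame is
$de^7=(2s/w)\,e^5\wedge du$, which gives $\omega_{u\,75}=s/w$. Hence
\begin{equation}\label{K}
K_\pm=-\frac1{2w}\,\Gamma^5\Big[s\,\Gamma^7\pm\big(c\,\Gamma^8-E\ee^{-y}\,\Gamma^4\big)\Big]\ .
\end{equation}
The matrix $U$ commutes with $\Gamma^4$ and $\Gamma^5$, and direct multiplication gives
\[
U\,(s\Gamma^7-c\Gamma^8)=-\cos\delta\,\Gamma^8+\sin\delta\,\big(s\Gamma^6-c\,\Gamma^{678}\big)
=-(s\Gamma^7+c\Gamma^8)\,U\ .
\]
It follows that
\begin{equation}\label{inter}
K_+R=R\,K_-\ ,\qquad\text{that is,}\qquad[K,\Pi]=0\ .
\end{equation}
The bracket in \eqref{integ} is therefore a number. By \eqref{masses} and \eqref{mu} it
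equals
\[
m_x^2-\mu^2=-\tfrac14\,q^2\,(3-q)\neq0\ .
\]
Thus $\Gamma^-\epsilon=0$ at the turning point, and hence everywhere. Every wave in the
family \eqref{wave}, including \eqref{ring}, preserves exactly 16 supercharges.

\section{Quantisation of the Superstring}

We now solve the closed string on \eqref{ring}. We take $\sigma\sim\sigma+2\pi$ and fix the
light-cone gauge $u=m\tau$, where $m=\alpha'p^+>0$. In this section dots and primes denote
derivatives with respect to $\tau$ and $\sigma$.

\subsection{Bosonic modes}

Choose $\hat B=2z\,du\wedge(dn-c\,dX^8)$. The action for the eight transverse fields $X^I$
is $(2\pi\alpha')^{-1}\int d\tau d\sigma\,\mathcal L$, with
\begin{equation}
\mathcal L=\tfrac12\big(\dot X^I\dot X^I-X^{I\prime}X^{I\prime}\big)-m^2n^2-(3-2s^2)m^2z^2
+2mz\big(s\dot X^7+n'-cX^{8\prime}\big)\ .
\end{equation}
The fields $x^{1,2,3}$ and $X^6$ are free and massless. With
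$\Box=\partial_\sigma^2-\partial_\tau^2$, the other four obey
\begin{gather}
(\Box-2m^2)\,n=2mz'\ ,\qquad\Box X^7=2ms\,\dot z\ ,\qquad\Box X^8=-2mc\,z'\ ,\nonumber\\
\big(\Box-(6-4s^2)m^2\big)z+2m\big(s\dot X^7+n'-cX^{8\prime}\big)=0\ .
\end{gather}
Insert modes $\ee^{i(k\sigma-\omega\tau)}$ with $k\in\mathbb Z$, and put
$\lambda=\omega^2-k^2$. The determinant of the system is
\[
\lambda^2(\lambda-2m^2)\Big[\lambda-(6-4s^2)m^2-\frac{4m^2k^2}{\lambda-2m^2}
-\frac{4m^2(s^2\omega^2+c^2k^2)}{\lambda}\Big]\ .
\]
Since $s^2\omega^2+c^2k^2=s^2\lambda+k^2$, the angle $\chi$ drops out. The determinant
equals $\lambda\,\mathcal P(\lambda)$, where
\begin{equation}\label{cubic}
\mathcal P(\lambda)=\lambda(\lambda-2m^2)(\lambda-6m^2)-8m^2k^2(\lambda-m^2)\ .
\end{equation}
If $\lambda_{1,2,3}$ are the roots of this cubic, the eight bosonic frequencies are
\begin{equation}\label{wB}
\omega^B_k=|k|\quad(\text{five times})\ ,\qquad
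\omega^B_k=\sqrt{k^2+\lambda_a}\quad(a=1,2,3)\ .
\end{equation}
For $k\ne0$ we have $\mathcal P(-k^2)=-k^2(k^4+4m^4)<0$. Moreover $\mathcal P$ is positive
at $0$ and $m^2$, and negative at $2m^2$ and $6m^2$. Therefore
\[
-k^2<\lambda_1<0\ ,\qquad m^2<\lambda_2<2m^2\ ,\qquad\lambda_3>6m^2\ ,
\]
and all the frequencies are real and non-zero for every $p^+$.

These modes also carry positive energy. The energy density of the four coupled fields is
\begin{align*}
&\tfrac12\big(\dot n^2+\dot z^2+(\dot X^7)^2+(\dot X^8)^2\big)+\tfrac12(X^{7\prime})^2
+\tfrac12\big(X^{8\prime}+2mcz\big)^2\\
&\qquad+\Big[\tfrac12(n'^2+z'^2)+m^2(n^2+z^2)-2mzn'\Big]\ .
\end{align*}
On the $k$-th Fourier mode the square bracket is a Hermitian form with eigenvalues
$\frac12(k\pm m)^2+\frac12m^2>0$. The energy is thus positive definite for $k\neq0$, and
these modes form ordinary harmonic oscillators with the frequencies \eqref{wB}.

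For $k=0$ the fields $n$ and $z$ oscillate with frequencies $\sqrt2\,m$ and $\sqrt6\,m$.
The other six directions carry conserved momenta $P_I$. If $p_7=\dot X^7+2msz$, the
potential for $z$ is $\frac12p_7^2-2msp_7z+3m^2z^2$. Its minimum value is
$\frac12(1-\frac23s^2)\,p_7^2$, which is non-negative.

\subsection{Fermionic modes and the spectrum}

The quadratic Green-Schwarz action is built from the pull-back of $\mathcal D_M$
\cite{CLPS}, and on a plane wave there are no higher terms in the gauge $\Gamma^-\theta=0$
(see also \cite{ItoSekino}). In this gauge the terms $\Gamma^-(\cdots)$ in \eqref{Ds} drop
out, and $\mathcal D_u$ reduces to $\partial_u+K+\Pi$. The two eight-component fermions obey
\begin{align}
(\partial_\tau+\partial_\sigma+mK_+)\,\theta_++\frac m{\sqrt2}\,R\,\theta_-&=0\ ,\nonumber\\
(\partial_\tau-\partial_\sigma+mK_-)\,\theta_--\frac m{\sqrt2}\,R^{-1}\theta_+&=0\ .
\end{align}
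Multiply the second equation by $R$ and use \eqref{inter}. In terms of $\theta_+$ and
$R\theta_-$, the only matrix left is $K_+$. By \eqref{K} it is real and satisfies
$K_+^2=-\frac12$, so its eigenvalues are $\pm i/\sqrt2$, four times each. On each eigenspace
the dispersion relation is $(\omega\mp m/\sqrt2)^2=k^2+m^2/2$. The eight fermionic
frequencies are
\begin{equation}\label{wF}
\omega^F_k=\sqrt{k^2+\frac{m^2}2}\ \pm\ \frac m{\sqrt2}\qquad(\text{four times each})\ .
\end{equation}
Four of them vanish at $k=0$, which makes every level sixteen-fold degenerate.

Let $N^B_k$ and $N^F_k$ be the occupation numbers, with a sum over the eight branches
understood. The light-cone Hamiltonian is
\begin{equation}\label{H}
H=\frac{P_1^2+P_2^2+P_3^2+P_6^2+P_8^2+(1-\frac23s^2)P_7^2}{2p^+}
+\frac1m\sum_{k\in\mathbb Z}\big(\omega^B_kN^B_k+\omega^F_kN^F_k\big)+H_0\ ,
\end{equation}
and physical states satisfy $\sum_kk\,(N^B_k+N^F_k)=0$. The zero-point energy is
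\begin{equation}
H_0=\frac1{2m}\sum_{k\in\mathbb Z}\Big(5|k|+\sum_{a=1}^3\sqrt{k^2+\lambda_a}
-8\sqrt{k^2+m^2/2}\,\Big)\ .
\end{equation}
This sum converges without subtraction. Indeed, \eqref{cubic} gives $\lambda_a=O(k)$,
$\sum_a\lambda_a=8m^2$, $\sum_a\lambda_a^2=16m^2k^2+40m^4$ and $\sum_a\lambda_a^3=O(k^2)$.
The bosonic and the fermionic contributions are then both
$8|k|+2m^2/|k|+O(|k|^{-3})$.

None of the frequencies depends on $\chi$ or $\delta$, although the metric and fluxes do.
This agrees with \S3.1, where $\bar v$ appears in the type-IIB description only as a
constant $B$-field.

\section{Comments on the Gauge Theory Dual}

To express \eqref{H} through conserved charges we restore the factor $L^2$ in the metric.
Near the circular geodesic, $t=u/\sqrt\ee$ and $\phi_1=\sqrt6\,(u+v/L^2)$. Let $\mathcal E$
be the energy conjugate to the original Minkowski time, and let $J=-i\partial_{\phi_1}$ be
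the charge under the surviving $SU(2)$. From $H=i\partial_u$ and $p^+=-i\partial_v$ we find
\begin{equation}
\mathcal E=\frac{r_*}{L^2}\big(\sqrt6\,J+H\big)\ ,\qquad m=\frac{\sqrt6\,\alpha'J}{L^2}\ .
\end{equation}
The limit describes states with $J\to\infty$ at fixed $m$. Their mass is linear in $J$, as
for the hadrons of \cite{Gimon}, and \eqref{H} gives their internal excitations.

The vanishing of $\hat F_0$ was interpreted in \cite{RT} as indicating the end of the
duality cascade. By the scaling in \S3.1, however, the Romans mass vanishes in every
Penrose limit. The fractional branes remain visible in \eqref{wave}, where their flux $F_3$
supplies the term $iq$ in \eqref{angles}.

At $r_*$ the curvature is of order $L^{-2}$ and the five-form flux has not yet changed
sign. Still, $r_*$ is of the order of the scale at which the deformation of the conifold
\cite{KS} becomes important. Our results concern the Klebanov-Tseytlin solution and its
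dual. We do not claim that the same frequencies hold in the deformed geometry, and we have
not identified the dual operators.

\section{Conclusion}

Along neutral null geodesics the Penrose limit reduces non-Abelian T-duality to Abelian
T-duality, and the position in the dual space becomes a constant $B$-field. For the dual
Klebanov-Tseytlin background this yields the explicit family \eqref{wave}, each member of
which has exactly 16 supercharges. The members at $r=\sqrt\ee\,\tilde r$ are time
independent, and their free string spectrum is given by \eqref{cubic}, \eqref{wB},
\eqref{wF} and \eqref{H}.

Geodesics with momentum along the dual coordinates, such as those used in \cite{INNSZ}, lie
outside our argument and deserve a separate study. The result of \S3.1 does apply to the
dual of the Klebanov-Strassler background, whose neutral limits it reduces to a type-IIB
computation.

\appendix

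\section{The Penrose Limit of the Klebanov-Tseytlin Background}

Here we record the type-IIB wave related to \eqref{wave}. Let $d\bar s_0^2$ be
\eqref{fermi} with the masses \eqref{masses}. Substituting \eqref{Abar} and
$\ell^i\to d\zeta^i$ in \eqref{KT} gives
\begin{align}
ds^2&=d\bar s_0^2+\frac w6\big((d\zeta^1)^2+(d\zeta^2)^2\big)
+\frac w9\big(d\zeta^3-6w^{-3/2}z\,du\big)^2\ ,\nonumber\\
H_3&=\frac2w\,E\ee^{-y}\,du\wedge dn\wedge dz-\frac{\dot y}3\,du\wedge d\zeta^1\wedge d\zeta^2\ ,
\nonumber\\
F_3&=\tfrac19\,d\zeta^3\wedge\overline{\mathrm{vol}}_1\ ,\qquad
F_5=-\kappa\,(1+*)\,d\zeta^3\wedge\overline{\mathrm{vol}}_1\wedge d\zeta^1\wedge d\zeta^2\ .
\end{align}
This is the cascading analogue of a magnetic wave of $AdS_5\times T^{1,1}$ found in
\cite{PZS}. The same geodesic was considered at the end of appendix A of \cite{RT}, where a
non-zero scalar curvature was reported. The metric above is of the form \eqref{gen} below.
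It is therefore a plane wave with zero scalar curvature, as Penrose's theorem requires. For
$E^2=\ee$ it is time independent.

\section{Einstein's Equations}

The field equations are preserved by both the duality and the limit. We verify them for
\eqref{wave} directly, as a check on the computation. Consider a metric
\begin{equation}\label{gen}
ds^2=2\,du\,dv+\big|dX-(S+W)X\,du\big|^2-X^T\mathcal M X\,du^2\ ,
\end{equation}
where $S(u)$ is symmetric and $W(u)$ is antisymmetric. Put $X=OY$, with $O$ orthogonal and
$\dot O=WO$, and shift $v\to v+\frac12X^TSX$. This gives the Brinkmann form with mass matrix
$O^T(\mathcal M-\dot S-[S,W]-S^2)\,O$. The only non-zero Ricci component is its trace,
\begin{equation}
R_{uu}=\tr\,\mathcal M-\tr\,\dot S-\tr\,S^2\ .
\end{equation}
The metric in \eqref{wave} takes the form \eqref{gen} after a $u$-dependent linear change
of the $\xi_i$. The matrix $S$ consists of a fibre block and the entry $S_{57}=-s/w$, so
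\[
\tr\,S=\tfrac12\,\partial_u\ln\det\hat g\ ,\qquad
\tr\,S^2=\tfrac14\tr\big(\hat g^{-1}\dot{\hat g}\big)^2+2qs^2\ .
\]

Each flux in \eqref{wave} is the product of $du$ with a transverse form whose coefficients
depend only on $u$. The fluxes and their Hodge duals are therefore closed, and their wedge
products and scalar contractions vanish. The Bianchi identities, the flux equations and the
dilaton equation hold for this reason. What remains is
\begin{equation}\label{einstein}
\hat R_{uu}+2\ddot{\hat\Phi}-\tfrac14\hat H^2_{uu}
=\ee^{2\hat\Phi}\Big[\tfrac12(\hat F_2^2)_{uu}+\tfrac1{12}(\hat F_4^2)_{uu}\Big]\ .
\end{equation}
The right-hand side is $8\mu^2(c^2\cos^2\delta+\sin^2\delta+s^2\cos^2\delta)=8\mu^2$. On the
left we have
\[
\tfrac14\hat H^2_{uu}=2q\big(c^2+E^2\ee^{-2y}\big)-\tfrac14\tr\big(\hat g^{-1}\dot\Theta\big)^2\ .
\]
From $\hat g=Q^{-1}gQ^{-T}=Q^{-T}gQ^{-1}$ and
$\dot{\hat g}+\dot\Theta=-Q^{-1}\dot QQ^{-1}$ we obtain
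\begin{align*}
\tr\,\dot S-2\ddot{\hat\Phi}&=\tfrac12\,\partial_u^2\ln\det g=\tfrac32\,q\ddot y-3q^2\dot y^2\ ,\\
\tfrac14\tr\big(\hat g^{-1}\dot{\hat g}\big)^2-\tfrac14\tr\big(\hat g^{-1}\dot\Theta\big)^2
&=\tfrac14\tr\big(g^{-1}\dot Q\,g^{-1}\dot Q^T\big)=\tfrac34q^2\dot y^2+2q\dot y^2\ .
\end{align*}
Finally, \eqref{masses} gives
\[
\tr\,\mathcal M=10q-\tfrac{11}2q^2+\tfrac72q^3+\big(\tfrac52q-\tfrac94q^2\big)\dot y^2\ .
\]
We insert these in \eqref{einstein} and eliminate $\ddot y$ and $E^2\ee^{-2y}$ using
\eqref{geo}. The terms in $\dot y^2$ cancel, and the left-hand side becomes
$8q-6q^2+2q^3$. By \eqref{mu} this is $8\mu^2$, so Einstein's equations hold for all
$(E,\rho,\bar v_3)$.

\end{document}
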